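# Counting Regular Expression Matches and the Cubic Formula Barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schepper divided the hard types of homogeneous regular expressions into two groups. For the first group, shaving many log-factors would give new formula lower bounds. The second group reduces to Orthogonal Vectors (OV) and admits a speed-up of $2^{\Omega(\sqrt{\log n})}$. Its hardness rests on the OV conjecture, whose main supporting hypotheses were recently refuted.

We show that the formula barrier also applies to counting algorithms for the second group, and for OV itself. A deterministic, strongly sub-quadratic algorithm that counts matches, or counts orthogonal pairs, implies that $\mathsf E^{\mathsf{NP}}$ needs De Morgan formulas of size $N^3 2^{\Omega(\sqrt{\log N})}$ on $N$ inputs. If the algorithm counts parses, or evaluates the OV polynomial over the integers, the bound becomes $N^4/\operatorname{polylog}N$. The main tool is unconditional: every formula of size $L$ is a signed sum of quasi-polynomially many CNFs of width $L/2^{\Omega(\sqrt{\log L})}$.

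## 1 Introduction

Given a text of length $n$ and a regular expression of size $m$, *pattern matching* asks whether some substring of the text belongs to the language of the expression. Thompson's algorithm takes time $O(nm)$ [Tho68]. All known improvements save only logarithmic factors [Mye92, BT09], most recently almost two of them [BG26].

Backurs and Indyk [BI16] and Bringmann, Grønlund, and Larsen [BGL17] located this difficulty in a few types of *homogeneous* patterns. In such a pattern, each level of the parse tree uses a single operation. Schepper [Sch20] then separated these hard types into two groups. Pattern matching for the types ${\mid}{\circ}{\mid}$ and ${\mid}{\circ}{+}$, and two related membership problems, take time $nm/2^{\Omega(\sqrt{\log\min(n,m)})}$. The remaining hard types can simulate Boolean formulas, following Abboud and Bringmann [AB18].

Simulating formulas is strong evidence of hardness. The best lower bound for De Morgan formulas on $N$ inputs has been slightly below $N^3$ since Håstad's work [Hås98, Tal17]. To our knowledge, nothing better is known even for functions in $\mathsf E^{\mathsf{NP}}$. Shaving enough log-factors from the remaining hard types would break this *cubic barrier* [AHVW16, AB18].

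For the two faster types, the evidence is a reduction from Orthogonal Vectors [BI16].

**Hypothesis 1.1 (OV conjecture).** For no $\delta>0$ is there an algorithm that, given two lists of $n$ vectors in $\{0,1\}^d$, finds an orthogonal pair in time $n^{2-\delta}d^{O(1)}$.

This conjecture follows from the Strong Exponential Time Hypothesis [Wil05] and from the Hyperclique Hypothesis [ABDN18]. Preprints from 2026 refute both the former [Ope26, Cla26] and the latter [Fis26, ALPPW26]. The new satisfiability algorithms are deterministic and count all solutions. The new hyperclique algorithms evaluate the natural counting polynomial on integer inputs. It is therefore natural to ask whether an algorithm of this kind exists for OV, and hence for the two faster types. The polynomial in question is

$$\mathrm{OV}(A,B)=\sum_{a\in A}\sum_{b\in B}\prod_{i=1}^d(1-a_ib_i),$$

which is also studied in [BRSV17]. We write #OV for its evaluation on entries from $\{0,1\}$, which counts the orthogonal pairs. We write Signed-OV for its evaluation on entries from $\{-1,0,1\}$.

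We show that such an algorithm would break the cubic barrier too. Fix a rational $\alpha\in(0,1]$. An algorithm is *$\alpha$-fast* if it is deterministic and runs in time

$$\frac{n^2d^{O(1)}}{2^{\Omega(\log^\alpha n)}}\ \text{ on vectors,}\qquad\text{or}\qquad\frac{nm}{2^{\Omega(\log^\alpha\min(n,m))}}\ \text{ on a text and a pattern.}$$

Thus $\alpha=1$ means strongly sub-quadratic time. The #OV algorithm of Chan and Williams [CW16], on which Schepper's upper bounds are built, is $\frac12$-fast.

**Theorem 1.2.** Let $T$ be one of the types ${\mid}{\circ}{\mid}$ and ${\mid}{\circ}{+}$, over an alphabet of size three.

1. If #OV, or counting the matches of a pattern of type $T$, has an $\alpha$-fast algorithm, then some function in $\mathsf E^{\mathsf{NP}}$ needs De Morgan formulas of size more than $N^{3\alpha}\,2^{\sqrt{\alpha\log N}/4}$.
2. If Signed-OV, or counting the parses of a pattern of type $T$, has an $\alpha$-fast algorithm, then some function in $\mathsf E^{\mathsf{NP}}$ needs De Morgan formulas of size more than $N^{4\alpha}/\log^{O(1)}N$.

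Both bounds hold for infinitely many $N$, even if every leaf may compute a parity of the inputs.

With parity leaves, the best known bound is $N^{2-o(1)}$ [KKLMO20]. Table 1 shows when each barrier falls.

| Algorithm for | Super-quadratic bound with parity leaves | Super-cubic bound | Bound for $\alpha=1$ |
|---|---|---|---|
| #OV, counting matches | $\alpha\ge 2/3$ | $\alpha=1$ | $N^3 2^{\sqrt{\log N}/4}$ |
| Signed-OV, counting parses | $\alpha>1/2$ | $\alpha>3/4$ | $N^4/\operatorname{polylog}N$ |

*Table 1: Consequences of $\alpha$-fast algorithms.*

The closest earlier result is due to Bathie and Williams [BW24]. They derive super-cubic bounds from faster counting algorithms for conjunctions of $N^{1-\epsilon}$ formulas of size $N^{1+3\epsilon}$. Both of our reductions begin with their step, which goes back to Tal [Tal17]: cut the formula into pieces and replace the top part by an approximating polynomial. Previously known consequences of faster vector algorithms include lower bounds for linear-size series-parallel circuits [JMV15] and for depth-two threshold circuits [ChW19].

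The difficulty is that OV can express CNFs but not formulas. Writing each piece as a CNF via its truth table requires pieces of size $o(N)$, and the resulting bound is then below $N^3$. Neither a CNF nor a DNF need be much narrower than the formula is large, as $(x_1\wedge\dots\wedge x_k)\vee y_1\vee\dots\vee y_k$ shows. A short signed sum of CNFs, however, always can be.

**Theorem 1.3.** Every De Morgan formula $f$ of size at most $L$, where $L\ge16$, can be written as
$$f=\sum_{i=1}^{K}\pm C_i,\qquad K=2^{O(\log^2L)},$$
where the $C_i$ are CNFs of width at most $w=O\big(L\log L/2^{\sqrt{\log L}/2}\big)$. The sum can be computed in time $K\cdot L^{O(w)}$.

Our results have two limits. They concern deterministic counting algorithms, and we do not obtain a barrier for randomised algorithms or for those that only detect a match. Also, our reductions estimate the acceptance probability of a formula and do not decide its satisfiability. This suffices for lower bounds, but it does not derive hardness from the Formula-SAT Hypothesis of [AB18].

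Section 2 contains the definitions and the known tools. We prove Theorem 1.3 and the first part of Theorem 1.2 in Section 3, and the second part in Section 4.

## 2 Preliminaries

Logarithms are binary, and lists may contain repetitions. We identify truth values with $0$ and $1$. The *width* of a CNF is the largest number of literals in a clause. Constants are CNFs of width zero. A conjunction of CNFs has the maximum of their widths. By distributivity, a disjunction of CNFs has a CNF whose width is at most the sum of their widths.

**Regular Expressions.** Patterns are built from symbols by alternative $\mid$, concatenation $\circ$, and Kleene Plus $+$. The *type* of a homogeneous pattern lists the operations on the levels of its parse tree, starting at the root. Leaves may occur on any level.

Let $p=(p_1\mid\dots\mid p_k)$. A *match* of $p$ in a text $t$ is a triple $(i,j,l)$ such that $t_i\cdots t_j$ is in the language of $p_l$. A *parse* is a match together with a derivation of this substring from $p_l$. A derivation chooses one branch at each alternative and a factorisation at each concatenation and Kleene Plus.

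Let *Exp-OV* be the problem of computing $\sum_{a,b}2^{\langle a,b\rangle}$ for Boolean vectors. This sum equals $\mathrm{OV}(-A,B)$, so Exp-OV is a special case of Signed-OV. The following lemma is a counting version of the reductions in [BI16].

**Lemma 2.1.** For both ${\mid}{\circ}{\mid}$ and ${\mid}{\circ}{+}$, #OV reduces to counting matches and Exp-OV reduces to counting parses. The text and the pattern have size $\Theta(nd)$ and use three symbols.

*Proof.* Encode each coordinate as follows.

| Type | Problem | $a_i=0$ | $a_i=1$ | $b_i=0$ | $b_i=1$ |
|---|---|---|---|---|---|
| ${\mid}{\circ}{\mid}$ | #OV | $x$ | $y$ | $(x\mid y)$ | $x$ |
| ${\mid}{\circ}{\mid}$ | Exp-OV | $x$ | $y$ | $(x\mid y)$ | $(x\mid y\mid y)$ |
| ${\mid}{\circ}{+}$ | #OV | $xxy$ | $xy$ | $x^+y$ | $xx^+y$ |
| ${\mid}{\circ}{+}$ | Exp-OV | $xxy$ | $xxxy$ | $x^+y$ | $x^+x^+y$ |

A vector is encoded by concatenating the encodings of its coordinates. The text lists the encodings of all $a\in A$, with a symbol $z$ before, between, and after them. For each $b\in B$, the pattern has one alternative consisting of $z$, the encoding of $b$, and $z$.

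An alternative can match only a complete block between two consecutive symbols $z$, and the coordinates must then be aligned. Coordinate $i$ has $1-a_ib_i$ derivations in the rows for #OV and $1+a_ib_i$ derivations in the rows for Exp-OV. ∎

It therefore suffices to prove Theorem 1.2 for #OV and Exp-OV.

**Formulas.** A De Morgan formula is a binary tree of AND and OR gates with literals at the leaves. Its *size* is its number of leaves. We identify a node $v$ with its sub-formula and write $|v|$ for its size.

An instance of *Formula-Pair* [AB18] consists of a monotone read-once formula $F$, a split of its variables into two groups, and lists $A,B$ of $n$ assignments to the respective groups. Its *acceptance probability* is
$$\mu=n^{-2}\sum_{a\in A}\sum_{b\in B}F(a,b).$$

We use the following partition of a formula twice. Let $v$ be a node and $1\le\theta<|v|$. A node in the subtree of $v$ is *big* if its size exceeds $\theta$. A child of a big node that is not big is a *side tree*. The side trees partition the leaves of $v$.

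The big nodes form a tree with fewer than $|v|/\theta$ leaves. This tree splits into fewer than $2|v|/\theta$ *paths*. The last node of a path has zero or two big children, and every other node of the path has exactly one.

**Lemma 2.2 (cf. [IMZ12, Tal17]).** Let $F$ be a monotone read-once formula of size at most $s$, and let $1\le L\le s$. In polynomial time we can write $F=\Phi(F_1,\dots,F_r)$, where $\Phi$ is a read-once formula of size $r=O(s/L)$. Each *piece* $F_i$ is a constant or a monotone read-once formula of size at most $L$.

*Proof.* We may assume $|F|>L$. Use the partition above with $\theta=L$. On each path, greedily group all nodes except the last into stretches whose side trees have total size at most $L$. The side trees of two consecutive stretches have total size more than $L$, so there are $O(s/L)$ stretches.

A stretch maps the value $y$ entering it from below to $(y\wedge P)\vee Q$, where $P$ and $Q$ are obtained by setting $y=1$ and $y=0$. Replace each stretch by this expression. The pieces are the formulas $P,Q$ and the side trees of the last nodes. ∎

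The next lemma is Reichardt's bound on approximate degree [Rei11], in the constructive form of Kabanets, Koroth, Lu, Myrisiotis, and Oliveira.

**Lemma 2.3 ([KKLMO20]).** Let $\Phi$ be a De Morgan formula of size $r$ and $0<\eta\le1/3$. For some $\tau=\sqrt r\log^{O(1)}(r/\eta)$, we can deterministically compute in time $2^\tau$ a multilinear polynomial of degree at most $\tau$ that is within $\eta$ of $\Phi$ on every Boolean input.

We may take this polynomial to be $P/M$, where $P$ has integer coefficients, and both the integer $M$ and the sum of the absolute values of the coefficients of $P$ are at most $2^\tau$. Indeed, a multilinear polynomial of degree $t$ that is bounded by $2$ on the cube has coefficients of absolute value at most $2^{t+1}$, by Möbius inversion. So we apply the lemma with error $\eta/2$ and round the coefficients to multiples of $1/M$, where $M=\lceil 2(r+1)^t/\eta\rceil$. This changes only the logarithmic factor in $\tau$.

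**From Estimates to Lower Bounds.** We use Williams' algorithmic method [Wil13] in the form given by Ben-Sasson and Viola [BV14].

Let $\mathcal C_N$ be a class of functions on $N$ inputs with descriptions of polynomial size. Suppose it is efficiently closed under negation and under substituting constants or literals for variables. Consider ANDs of polynomially many ORs of three functions from $\mathcal C_N$, where $N=k+O(\log k)$. Their theorem states the following: if acceptance probability $1$ can be distinguished from acceptance probability at most $k^{-10}$ for such ANDs in deterministic time $2^k/k^{\omega(1)}$, then some function in $\mathsf E^{\mathsf{NP}}$ lies outside $\mathcal C_N$ for infinitely many $N$.

**Lemma 2.4.** Let $S(N)$ be polynomially bounded and eventually non-decreasing. Consider Formula-Pair instances with $n=2^{\lceil N/2\rceil}$ and size at most $12S(N)$. Suppose that $\mu$ can be estimated within $\eta=2^{-\log^2N}$ in deterministic time $n^2/N^{\omega(1)}$. Then, for infinitely many $N$, some function in $\mathsf E^{\mathsf{NP}}$ has no formula of size $S(N)$ with parity leaves.

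*Proof.* Let $\mathcal C_N$ consist of the formulas of size at most $S(N)$ whose leaves are affine functions over $\mathbb F_2$. This class has the required closure properties.

Split the inputs into two halves, adding a dummy input if $N$ is odd. Each leaf equals $(u\wedge\neg v)\vee(\neg u\wedge v)$, where $u$ depends on the first half and $v$ on the second. Give each of these four occurrences a fresh variable. An OR of three functions from $\mathcal C_N$ then becomes a Formula-Pair instance of size at most $12S(N)$ with the same acceptance probability.

Given an AND of $q=N^{O(1)}$ such ORs, estimate each of them. If the AND always accepts, every OR has $\mu=1$. If it accepts with probability at most $1/2$, some OR has $\mu\le1-1/(2q)$. As $\eta=N^{-\omega(1)}$, the estimates distinguish the two cases. The total time is $2^N/N^{\omega(1)}=2^k/k^{\omega(1)}$. ∎

Our savings will be $2^{\Omega(N^\alpha)}$, so factors of $\operatorname{poly}(N)$ arising from the word size do not matter.

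## 3 Lower Bounds from Counting Matches

**Theorem 3.1.** If #OV has an $\alpha$-fast algorithm, then, for infinitely many $N$, some function in $\mathsf E^{\mathsf{NP}}$ has no formula of size $N^{3\alpha}2^{\sqrt{\alpha\log N}/4}$ with parity leaves.

The theorem follows from a reduction that trades the number of #OV instances against their dimension.

**Lemma 3.2.** Let $16\le L\le s$ and $0<\eta\le 1/3$, and let $w$ be the width bound of Theorem 1.3. Estimating $\mu$ within $\eta$, for a Formula-Pair instance of size at most $s$, reduces to
$$D=2^{\sqrt{s/L}\,\log^{O(1)}(s/\eta)}$$
instances of #OV with $n$ vectors of dimension $s^{O(w)}$. The reduction is deterministic and takes time $D\cdot s^{O(w)}\cdot n\operatorname{polylog}n$.

*Proof of Theorem 3.1.* Let $n$ and $\eta$ be as in Lemma 2.4, and put $\ell=N^\alpha=\Theta(\log^\alpha n)$. Apply Lemma 3.2 with
$$s=\big\lceil 12\,\ell^3\,2^{\sqrt{\log\ell}/4}\big\rceil,\qquad L=\big\lceil\ell\,2^{\sqrt{\log\ell}/3}\big\rceil.$$
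The number $D$ of instances and their dimension $d$ satisfy
$$\log D\le\ell\,2^{-\sqrt{\log\ell}/24}\log^{O(1)}\ell=o(\ell),\qquad \log d\le\ell\,2^{-\sqrt{\log\ell}/6}\log^{O(1)}\ell=o(\ell).$$
The reduction thus takes time $n^{1+o(1)}$. Solving all instances takes time $Dn^2d^{O(1)}/2^{\Omega(\ell)}=n^2/2^{\Omega(\ell)}$. Lemma 2.4 gives the claim. ∎

It remains to prove Theorem 1.3 and Lemma 3.2. We first evaluate a formula by a few rounds of narrow CNF queries, and then turn these rounds into a signed sum.

### 3.1 Evaluating a Formula with CNF Queries

**Definition 3.3.** A *query scheme* works in rounds. In each round it chooses a list of CNFs, depending on the earlier answers, and learns their values on the input. At the end it outputs a bit. A query of width $u$ costs $\max(1,u)$. The *cost* of the scheme is the largest total cost over all sequences of answers, including those that no input produces.

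**Lemma 3.4.** Let $h\ge1$ be an integer. A monotone read-once formula of size $k\ge2^{3h^2}$ is computed by a query scheme with $\lceil\log(k+1)\rceil+h+1$ rounds and cost at most
$$\big(4\lceil\log(k+1)\rceil+3\big)\,k/2^h.$$

The idea is that one narrow query can handle half of the leaves once the rest of the formula is known. Most of the rest consists of large sub-formulas, on which we recurse. The small sub-formulas are handled by binary search.

*Proof.* Put $G=2^h$.

**Choosing the levels.** We define sets of nodes $V_0,\dots,V_h$, where $V_0$ contains only the root. The nodes of $V_j$ will have disjoint subtrees, and will satisfy
$$|v|\ge G^{3(h-j)}\ \text{ for all }v\in V_j,\qquad\sum_{v\in V_j}|v|\le k/2^j.\tag{1}$$

Let $v\in V_j$ with $j<h$. Partition its subtree as in Section 2, with threshold $\theta=|v|/G^2$. There are fewer than $2G^2$ paths.

Give each edge the weight $|\text{child}|/|\text{parent}|$. For a side tree $u$, consider the edges from $v$ down to $u$. Let $\beta_\vee(u)$ be the product of the weights of those edges whose parent is an OR gate. Define $\beta_\wedge(u)$ in the same way for AND gates. Then
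$$\beta_\vee(u)\,\beta_\wedge(u)=|u|/|v|\le G^{-2}.\tag{2}$$
Hence every side tree belongs to at least one of the classes
$$X_\vee=\{u:\beta_\vee(u)\le1/G\},\qquad X_\wedge=\{u:\beta_\wedge(u)\le1/G\}.$$

Choose a class of total size at least $|v|/2$ and call its members *absorbed*. Call any other side tree *tiny* if its size is less than $|v|/G^3$. Put all remaining side trees into $V_{j+1}$. This preserves (1).

**Tiny side trees.** Fix $v$ and one of its paths. List the tiny side trees attached to this path from top to bottom as $u_1,\dots,u_q$, breaking ties arbitrarily. Say that $u_i$ *fires* if it is true and its parent is an OR gate, or if it is false and its parent is an AND gate.

The statement "none of $u_1,\dots,u_i$ fires" is a conjunction of functions of fewer than $|v|/G^3$ variables each. It is therefore a CNF query of cost at most $|v|/G^3$. Binary search with $\lceil\log(k+1)\rceil$ such queries finds the first tree that fires, or shows that none does.

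We now assign *surrogate values* to $u_1,\dots,u_q$. The first tree that fires receives its firing value, and all other trees receive their non-firing values. The surrogates are correct up to and including the first firing tree. That tree forces the value of its parent, and all later trees are attached at or below this parent. So the surrogates leave the value at the top of the path unchanged.

Applying this to all paths from the bottom up, we may replace all tiny side trees of $v$ by their surrogates without changing the value of $v$.

**Absorbed side trees.** Replace all side trees of $v$ that are not absorbed by arbitrary constants. Then $v$ computes a monotone function $g$ of the variables in the absorbed trees. We claim that $g$ or $\neg g$ is a CNF of width at most $|v|/G$.

Suppose that $X_\vee$ was absorbed. Starting from $v$, follow one child of each OR gate and both children of each AND gate, stopping at side trees. Call the resulting set $Z$ of side trees a *selection*. The node $v$ is true if and only if all members of some selection are true.

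The two edges below an AND gate have weights summing to one, and edges below OR gates do not contribute to $\beta_\wedge$. Therefore every selection satisfies $\sum_{u\in Z}\beta_\wedge(u)=1$. By (2),
$$\sum_{u\in Z\cap X_\vee}|u|=|v|\sum_{u\in Z\cap X_\vee}\beta_\vee(u)\beta_\wedge(u)\le\frac{|v|}{G}.$$
Thus $g$ is a disjunction of functions of at most $|v|/G$ variables each, and $\neg g$ is a CNF of this width.

If $X_\wedge$ was absorbed, exchange AND with OR and true with false. The same argument then shows that $g$ is a CNF of width at most $|v|/G$.

**The scheme.** We proceed in three steps.

1. Run all binary searches in parallel, for all paths of all nodes in $V_0,\dots,V_{h-1}$.
2. Query every variable below a node of $V_h$. This determines the values of these nodes.
3. For $j=h-1,\dots,0$, evaluate all nodes of $V_j$ in one round. For each $v\in V_j$, substitute the surrogates for its tiny side trees and the known values for its side trees in $V_{j+1}$. Then query the CNF for $g$ or $\neg g$.

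The last answer determines the value of the root, and the number of rounds is as claimed.

Step 2 costs at most $k/G$ by (1). Whatever the answers are, a node $v$ contributes at most
$$2G^2\lceil\log(k+1)\rceil\frac{|v|}{G^3}+\frac{|v|}{G}$$
to Steps 1 and 3. The sizes of all these nodes sum to at most $2k$ by (1). This gives the stated cost. ∎

Each query of cost $u$ can be written down in time $k^{O(u)}$. For the binary searches, we use the truth tables of the tiny trees. In Step 3 the function $g$ is monotone. So it suffices to test, for each set of at most $u$ variables, whether setting exactly these to true makes $g$ true. In the dual case we test whether setting exactly these to false makes $g$ false.

### 3.2 Removing the Adaptivity

Summing over all possible answers would produce exponentially many terms. Moreover, a negative answer cannot be checked by a CNF. We avoid both problems by summing only over the *number* of positive answers in each round. This is a version of the census technique for NP oracles (see, e.g., [Kad89]).

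**Lemma 3.5.** A function computed by a query scheme with $R$ rounds and cost at most an integer $w$ is a signed sum of $(2w+2)^R$ CNFs of width at most $w$.

*Proof.* Let $I=\{0,\dots,w\}\times\{0,1\}$. For $\sigma=((j_1,e_1),\dots,(j_R,e_R))\in I^R$, put $\operatorname{sgn}\sigma=(-1)^{e_1+\dots+e_R}$. We show by induction on $R$ that a scheme of cost at most $w'\le w$ computes a function of the form
$$f=\sum_{\sigma\in I^R}\operatorname{sgn}(\sigma)\,C_\sigma,$$
with CNFs $C_\sigma$ of width at most $w'$. Note that the index set and the signs do not depend on the scheme. For $R=0$ the function is constant.

Let $g_1,\dots,g_q$ be the queries of the first round, and let $w_1\ge q$ be their total cost. For each $y\in\{0,1\}^q$, the rest of the scheme after the answers $y$ computes a function $f_y$. By induction, $f_y=\sum_{\sigma\in I^{R-1}}\operatorname{sgn}(\sigma)C_{y,\sigma}$, with widths at most $w'-w_1$. Writing $|y|$ for the number of ones in $y$, define
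$$E_y=\bigvee_{i:\,y_i=0}g_i,\qquad T_j=\bigwedge_{|y|<j}E_y,\qquad H_{j,\sigma}=\bigwedge_{|y|=j}\big(E_y\vee C_{y,\sigma}\big).$$
All of these have CNFs of width at most $w'$.

Fix an input, and let $y^*$ be its true vector of answers. Then $E_y$ is false exactly when $y^*\le y$ in every coordinate. This has two consequences.

- $T_j$ is true if and only if $|y^*|\ge j$. So $T_j-T_{j+1}$ is the indicator of $|y^*|=j$.
- If $|y^*|=j$, then $y^*$ is the only vector $y$ of weight $j$ for which $E_y$ is false. In this case $H_{j,\sigma}=C_{y^*,\sigma}$.

Since $f=f_{y^*}$ on this input, we obtain
$$f=\sum_{j=0}^{w}\ \sum_{\sigma\in I^{R-1}}\operatorname{sgn}(\sigma)\,(T_j-T_{j+1})\,H_{j,\sigma}.$$
Setting $C_{((j,e),\sigma)}=T_{j+e}\wedge H_{j,\sigma}$ completes the induction. ∎

*Proof of Theorem 1.3.* We may assume that $f$ is monotone and read-once. Otherwise we give each leaf a fresh variable and substitute the literals at the end.

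Put $h=\lfloor\sqrt{\log L}/2\rfloor\ge1$, so that $2^{3h^2}\le L/2^h$. If $f$ has size less than $2^{3h^2}$, query all its variables in one round. Otherwise use Lemma 3.4. In both cases we have $R=O(\log L)$ rounds and cost at most $w=O(L\log L/2^h)$. Lemma 3.5 gives $K=(2w+2)^R=2^{O(\log^2L)}$ terms.

The scheme has at most $2^w$ sequences of answers. After removing duplicates, every CNF in the construction has at most $(2L+1)^w$ clauses. Hence the construction takes time $K\cdot L^{O(w)}$. ∎

### 3.3 Final Reduction

*Proof of Lemma 3.2.* Write $F=\Phi(F_1,\dots,F_r)$ by Lemma 2.2. Let $\sum_J c_J\prod_{i\in J}z_i$ be the polynomial of Lemma 2.3 that approximates $\Phi$ within $\eta$. It has degree at most $\tau=\sqrt{s/L}\log^{O(1)}(s/\eta)$ and at most $2^\tau$ monomials. The number
$$\tilde\mu=\frac1{n^2}\sum_Jc_J\sum_{a\in A}\sum_{b\in B}\prod_{i\in J}F_i(a,b)$$
is within $\eta$ of $\mu$. We compute it exactly.

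Replace each piece by its signed sum from Theorem 1.3, and multiply out. A product of CNFs is their conjunction. So each monomial becomes a signed sum of $2^{O(\tau\log^2L)}$ CNFs of width at most $w$. The total number of CNFs is $D=2^{O(\tau\log^2L)}$, and each has at most $(2s+1)^w$ distinct clauses.

For each CNF we build one instance of #OV as in [Wil05]. There is one coordinate per clause. The vector of a half-assignment has a one in this coordinate if and only if the half-assignment satisfies no literal of the clause. A pair $(a,b)$ satisfies the CNF exactly when its two vectors are orthogonal. The counts for these instances determine $\tilde\mu$. ∎

**Remark 3.6.** If the leaves of the original formula are literals, the proof produces $2^{o(N)}$ CNFs in the original $N$ variables, each with $2^{o(N)}$ clauses. Thus the bound $N^32^{\sqrt{\log N}/4}$ for ordinary formulas already follows from a deterministic algorithm that counts the solutions of a CNF with $m$ clauses in time $2^{(1-\delta)N}m^{O(1)}$, for some $\delta>0$.

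## 4 Lower Bounds from Counting Parses

With Exp-OV we can approximate the pieces by polynomials as well. We pass through an intermediate problem. In *Power-Sum* we are given lists $U,V$ of $n$ vectors in $\{-d,\dots,d\}^d$ and an integer $1\le t\le\log d$. The task is to compute $\sum_{u\in U}\sum_{v\in V}\langle u,v\rangle^t$.

**Theorem 4.1.** If Exp-OV or Power-Sum has an $\alpha$-fast algorithm, then there is a constant $c$ such that, for infinitely many $N$, some function in $\mathsf E^{\mathsf{NP}}$ has no formula of size $N^{4\alpha}/\log^cN$ with parity leaves.

**Lemma 4.2.** Let $0<\eta\le1/3$. Estimating $\mu$ within $\eta$, for a Formula-Pair instance of size at most $s$, reduces to at most $d$ instances of Power-Sum of dimension
$$d=2^{s^{1/4}\log^{O(1)}(s/\eta)}.$$
The reduction is deterministic and takes time $d^{O(1)}\,n\operatorname{polylog}n$.

**Lemma 4.3.** An instance of Power-Sum reduces in time $d^{O(1)}\,n\operatorname{polylog}n$ to one instance of Exp-OV with $n$ vectors of dimension $O(d^4\log n)$.

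*Proof of Theorem 4.1.* By Lemma 4.3 we may assume an $\alpha$-fast algorithm for Power-Sum. Take $n$ and $\eta$ as in Lemma 2.4, and $s=\lceil12N^{4\alpha}/\log^cN\rceil$. For a sufficiently large constant $c$, Lemma 4.2 gives $\log d=o(N^\alpha)$. All instances are therefore solved in total time $n^2/2^{\Omega(N^\alpha)}$, and Lemma 2.4 applies. ∎

Theorems 3.1 and 4.1, together with Lemma 2.1, give Theorem 1.2.

### 4.1 Encoding the Formula

The two-level construction below parallels the reduction of arithmetic circuits to depth four [AV08].

*Proof of Lemma 4.2.* Apply Lemma 2.2 with $L=\lceil\sqrt s\rceil$ to write $F=\Phi(F_1,\dots,F_r)$ with $r=O(\sqrt s)$. Use Lemma 2.3 to approximate $\Phi$ within $\eta/2$ by a multilinear polynomial $p$. Also approximate each $F_i$ within $\gamma=\eta/(16r)$ by a polynomial $P_i/M_i$. One bound $\tau=s^{1/4}\log^{O(1)}(s/\eta)$ serves for all these polynomials.

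We first bound the error of the composition. Let $z\in\{0,1\}^r$ and $y\in\mathbb R^r$ satisfy $|y_i-z_i|\le\gamma$ for all $i$. By multilinearity,
$$p(y)=\sum_{x\in\{0,1\}^r}p(x)\,\lambda_x,\qquad\lambda_x=\prod_{i:\,x_i=1}y_i\prod_{i:\,x_i=0}(1-y_i),\qquad\sum_x\lambda_x=1.$$
The $i$th factor of $\lambda_x$ has absolute value at most $\gamma$ if $x_i\ne z_i$, and at most $1+\gamma$ otherwise. Hence
$$\sum_{x\ne z}|\lambda_x|\le r\gamma(1+2\gamma)^{r-1}\le2r\gamma.$$
As $|p|\le2$ on the cube, we get $|p(y)-p(z)|\le8r\gamma=\eta/2$. So $p(P_1/M_1,\dots,P_r/M_r)$ is within $\eta$ of $F$ on every pair.

To average this polynomial over $A\times B$, it suffices to compute $\sum_{a,b}\prod_{i\in J}P_i(a,b)$ for each non-constant monomial $J$ of $p$. With $t=|J|\le\tau$, inclusion–exclusion gives the standard identity
$$\prod_{i\in J}P_i=\frac1{t!}\sum_{Z\subseteq J}(-1)^{t-|Z|}\,Q_Z^{\,t},\qquad Q_Z=\sum_{i\in Z}P_i.$$
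The integer coefficients of $Q_Z$ have absolute values summing to at most $\tau2^\tau$. Each of its monomials is a product of a monomial in $a$ and a monomial in $b$. Using one coordinate per monomial, we can therefore write $Q_Z(a,b)=\langle u(a),v(b)\rangle$, where the dimension and all entries are at most $\tau2^\tau$ in absolute value.

Pad the vectors with zeros to dimension $d=4^{\lceil\tau\rceil}$. Then $\sum_{a,b}Q_Z(a,b)^t$ is an instance of Power-Sum. There are at most $4^\tau\le d$ choices of $(J,Z)$. ∎

### 4.2 Final Reduction

*Proof of Lemma 4.3.* Replace each coordinate by $2d+1$ blocks of $2d^2$ bits, indexed by $x\in\{-d,\dots,d\}$. For an entry $x$ of a vector in $U$, fill block $x$ with ones and the other blocks with zeros. For an entry $y$ of a vector in $V$, put exactly $xy+d^2$ ones into block $x$, for every $x$. The resulting Boolean vectors have inner product $\langle u,v\rangle+d^3$.

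Now repeat every bit $q=\lceil\log(n^2+1)\rceil$ times. Exp-OV returns
$$\sum_{u\in U}\sum_{v\in V}(2^q)^{\langle u,v\rangle+d^3}.$$
There are fewer than $2^q$ pairs, so no carries occur in base $2^q$. The digit in position $j+d^3$ is thus the number $n_j$ of pairs with $\langle u,v\rangle=j$. The answer is $\sum_jn_j\,j^t$. ∎

**Remark 4.4.** Power-Sum has a $\frac12$-fast algorithm. If $\log d\le\frac12\sqrt{\log n}$, we compute $\langle\sum_uu^{\otimes t},\sum_vv^{\otimes t}\rangle$, which has only $d^t\le n^{1/4}$ coordinates. Otherwise exhaustive search suffices, because the factor $d^{O(1)}$ covers the required saving. Theorem 4.1 then gives the bound $N^2/\operatorname{polylog}N$ for formulas with parity leaves, which has the best known exponent [KKLMO20]. For this problem, then, the exponent $\frac12$ of the polynomial method is exactly the point beyond which faster algorithms improve that exponent.

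## References

- [AB18] A. Abboud, K. Bringmann. Tighter connections between Formula-SAT and shaving logs. ICALP 2018.
- [ABDN18] A. Abboud, K. Bringmann, H. Dell, J. Nederlof. More consequences of falsifying SETH and the orthogonal vectors conjecture. STOC 2018.
- [AHVW16] A. Abboud, T. D. Hansen, V. Vassilevska Williams, R. Williams. Simulating branching programs with edit distance and friends. STOC 2016.
- [ALPPW26] J. Alman, B. Li, N. Pant, K. Pratt, R. Williams. Finding hypercliques faster than brute force. arXiv:2611.05082.
- [AV08] M. Agrawal, V. Vinay. Arithmetic circuits: a chasm at depth four. FOCS 2008.
- [BG26] P. Bille, I. L. Gørtz. Faster regular expression matching via two-dimensional tabulation. arXiv:2611.04852.
- [BGL17] K. Bringmann, A. Grønlund, K. G. Larsen. A dichotomy for regular expression membership testing. FOCS 2017.
- [BI16] A. Backurs, P. Indyk. Which regular expression patterns are hard to match? FOCS 2016.
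- [BRSV17] M. Ball, A. Rosen, M. Sabin, P. N. Vasudevan. Average-case fine-grained hardness. STOC 2017.
- [BT09] P. Bille, M. Thorup. Faster regular expression matching. ICALP 2009.
- [BV14] E. Ben-Sasson, E. Viola. Short PCPs with projection queries. ICALP 2014.
- [BW24] G. Bathie, R. Williams. Towards stronger depth lower bounds. ITCS 2024.
- [ChW19] L. Chen, R. Williams. Stronger connections between circuit analysis and circuit lower bounds, via PCPs of proximity. CCC 2019.
- [Cla26] Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, October 2026.
- [CW16] T. M. Chan, R. Williams. Deterministic APSP, orthogonal vectors, and more: quickly derandomizing Razborov–Smolensky. SODA 2016.
- [Fis26] N. Fischer. The Hyperclique Hypothesis is false. arXiv:2611.03880.
- [Hås98] J. Håstad. The shrinkage exponent of De Morgan formulas is 2. SIAM J. Comput. 27(1), 1998.
- [IMZ12] R. Impagliazzo, R. Meka, D. Zuckerman. Pseudorandomness from shrinkage. FOCS 2012.
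- [JMV15] H. Jahanjou, E. Miles, E. Viola. Local reductions. ICALP 2015.
- [Kad89] J. Kadin. $\mathsf P^{\mathsf{NP}[O(\log n)]}$ and sparse Turing-complete sets for NP. J. Comput. Syst. Sci. 39(3), 1989.
- [KKLMO20] V. Kabanets, S. Koroth, Z. Lu, D. Myrisiotis, I. C. Oliveira. Algorithms and lower bounds for De Morgan formulas of low-communication leaf gates. CCC 2020.
- [Mye92] G. Myers. A four Russians algorithm for regular expression pattern matching. J. ACM 39(2), 1992.
- [Ope26] OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.
- [Rei11] B. Reichardt. Reflections for quantum query algorithms. SODA 2011.
- [Sch20] P. Schepper. Fine-grained complexity of regular expression pattern matching and membership. ESA 2020.
- [Tal17] A. Tal. Formula lower bounds via the quantum method. STOC 2017.
- [Tho68] K. Thompson. Regular expression search algorithm. Commun. ACM 11(6), 1968.
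- [Wil05] R. Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. Theor. Comput. Sci. 348, 2005.
- [Wil13] R. Williams. Improving exhaustive search implies superpolynomial lower bounds. SIAM J. Comput. 42(3), 2013.
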